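# Amplify the error: a short proof that inference with an approximate likelihood is asymptotically valid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogden (2017) showed that estimators, likelihood ratio tests and posteriors computed from an approximate likelihood are asymptotically valid when the errors in the score and the observed information are small. We derive all four of her theorems from one elementary inequality. The new step is to apply this inequality to a magnified copy of the approximation error. The proof needs no Laplace approximation, posterior mode or restricted estimator. It also shows that the condition on the observed information is unnecessary, and it gives error bounds.

## 1. Known results and what is new

Let $\ell$ be a log-likelihood on $\Theta\subseteq\mathbb R^p$ whose information grows at rate $r$, and let $\tilde\ell=\ell+\epsilon$ approximate it. Douc, Moulines and Rydén [3] showed that the maximizer of $\tilde\ell$ has the usual normal limit if $\epsilon\to0$ uniformly in probability. Ogden [8] allowed $\epsilon$ to diverge. For a fixed ball $B$ about the true parameter, her conditions are

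$$
\text{(E1)}\ \sup_\Theta|\nabla\epsilon|=o_p(r),\qquad
\text{(E2)}\ \sup_B|\nabla\epsilon|=o_p(\sqrt r),\qquad
\text{(E3)}\ \sup_B\|\nabla^2\epsilon\|=o_p(r).
$$

Her main result has four parts. Condition (E1) gives consistency (her Theorem 1). Adding (E2) gives asymptotic normality (Theorem 2). Adding (E3) makes the approximate likelihood ratio statistic and posterior asymptotically equivalent to the exact ones (Theorems 3 and 4).

I know of no simpler proof of these results than hers. Related later work uses different hypotheses. Griebel et al. [6] treat estimators on a compact parameter space, under uniform conditions on the error and its first two derivatives. Miller [7] proves normal limits for generalized posteriors from expansion and separation conditions on the approximate criterion itself. Wakayama and Banerjee [12] prove posterior equivalence under a score condition in a hierarchical Gaussian process model.

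Ogden treats the three kinds of inference separately. For estimators she expands the score and inverts the information. For tests she compares four maximizers through second-order expansions of $\tilde\ell$. For posteriors she compares the two modes, proves a uniform expansion on balls of an intermediate radius, approximates both normalizing constants by Laplace's method, and compares determinants.

**The new proof.** Conditions (E1) and (E2) leave room to divide $\epsilon$ by a factor $\eta\to0$. Applying the estimator argument to $\ell\pm\epsilon/\eta$ gives

$$
|\epsilon(\theta)-\epsilon(\hat\theta)|\le\eta\,\{\ell(\hat\theta)-\ell(\theta)+K\}\qquad\text{for all }\theta\in\Theta,
$$

where $\hat\theta$ is the maximum likelihood estimator and $K$ is a constant. Taking infima gives the theorem on tests. Exponentiating and integrating gives the theorem on posteriors.

This argument also proves more:

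- Condition (E3) is removed.
- The bound for tests holds simultaneously for all null hypotheses, true or false, smooth or not.
- The prior need not be smooth, and the tails of the approximate posterior are controlled by the proof.

**Credit.** The consistency step is the usual one for roots of estimating equations [11, Theorem 5.9]. Comparing quadratic growth with a Lipschitz perturbation is classical in optimization [2, Proposition 4.32]. The normalization inequality in (5) is standard in posterior stability; see [9]. The word "amplification" is taken from Tao [10]. Section 4 uses Ekeland's penalization argument [4], as in the theory of error bounds [1] and coercivity [5]. Everything needed from these sources is proved below.

The whole proof is in Section 3. Sections 4 and 5 concern only the scope of the hypotheses.

## 2. Statement

We suppress the index $n$. The rate $r=r_n$ is deterministic and tends to infinity, and "whp" means with probability tending to one. The true parameter $\theta_0$ is interior to $\Theta$, and $B\subseteq\Theta$ is a closed ball of radius $t>0$ about $\theta_0$. Norms are Euclidean.

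As in [8], "smooth" means three times differentiable, both $\ell$ and $\tilde\ell$ are smooth, and measurability is taken for granted. Their maximizers are $\hat\theta$ and $\tilde\theta$. Quantities that are defined only whp may be set to zero elsewhere.

Call a sequence $g$ of smooth random functions **small** if $\sup_\Theta|\nabla g|=o_p(r)$. Thus (E1) says that $\epsilon$ is small. The standing assumptions are as follows.

- **(A1)** We have $\sup_\Theta|\nabla\ell/r-\bar u|=o_p(1)$, where $\bar u$ is deterministic, $\bar u(\theta_0)=0$, and $\inf_{|\theta-\theta_0|\ge s}|\bar u(\theta)|>0$ for each $s>0$.
- **(A2)** There is a positive definite matrix $I$ such that $\sqrt r(\hat\theta-\theta_0)\to N(0,I^{-1})$ in distribution, and $-\nabla^2\ell(\theta_n)/r\to I$ in probability whenever $\theta_n\to\theta_0$ in probability.
- **(A3)** For each small $g$, whp the approximate log-likelihood $\ell+g$ attains its maximum, and its maximizers solve its score equation.

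Assumption (A1) is Ogden's stated regularity condition; the integral sign in her version is a misprint for an infimum. Assumption (A2) is what she uses about the exact model in proving her Lemma 1 and Theorem 2.

Assumption (A3) makes her convention explicit: the approximation may be any function, and its maximizer is taken to exist and solve the score equation. We use this convention for auxiliary approximations as well as for $\tilde\ell$. Section 4 shows that nothing is lost. In particular, (A3) is automatic when $\Theta$ is $\mathbb R^p$ or an interval, and it holds in every model for which her Theorem 1 is true.

For a nonempty set $R\subseteq\Theta$, put

$$
\Lambda_R=2\Big(\sup_\Theta\ell-\sup_R\ell\Big),\qquad
\tilde\Lambda_R=2\Big(\sup_\Theta\tilde\ell-\sup_R\tilde\ell\Big).
$$

Let $\pi$ be a prior density that is bounded away from $0$ and $\infty$ near $\theta_0$. It may be improper, provided the exact posterior $\Pi\propto e^\ell\pi$ is proper whp. Write $\tilde\Pi\propto e^{\tilde\ell}\pi$ for the approximate posterior. Finally, put

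$$
\Delta=\sup_\Theta|\nabla\epsilon|,\qquad
\delta=\sup_B|\nabla\epsilon|,\qquad
\eta=\frac{\delta}{\sqrt r}+\sqrt{\frac{\Delta}{r}}+\frac1r .
$$

Conditions (E1) and (E2) together say exactly that $\eta=o_p(1)$. Below, $c$ and $C$ denote positive constants that do not depend on $n$.

**Theorem.** *Assume (A1)–(A3) and (E1).*

**(a)** *$\tilde\theta\to\theta_0$ in probability, and whp $|\tilde\theta-\hat\theta|\le C\delta/r$.*

*If (E2) also holds, then:*

**(b)** *$\sqrt r(\tilde\theta-\theta_0)\to N(0,I^{-1})$ in distribution.*

**(c)** *Whp, $|\tilde\Lambda_R-\Lambda_R|\le\eta(\Lambda_R+C)$ for all nonempty $R\subseteq\Theta$. If $\theta_0\in R$, then $\tilde\Lambda_R-\Lambda_R=o_p(1)$.*

**(d)** *Whp, $\tilde\Pi$ is proper and $d_{TV}(\tilde\Pi,\Pi)\le C\eta$. In particular, $d_{TV}(\tilde\Pi,\Pi)=o_p(1)$.*

Parts (a)–(d) contain Theorems 1–4 of [8], respectively.

## 3. Proof

Put

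$$
D(\theta)=\ell(\hat\theta)-\ell(\theta)\ge0,\qquad
\tilde D(\theta)=\tilde\ell(\hat\theta)-\tilde\ell(\theta).
$$

Both are centred at the exact estimator. Whp $\nabla\ell(\hat\theta)=0$. So Taylor's formula and (A2) give a constant $K$ such that, whenever $\theta_n\to\theta_0$ in probability,

$$
K^{-1}r|\theta_n-\hat\theta|^2\le D(\theta_n)\le Kr|\theta_n-\hat\theta|^2\qquad\text{whp}.\tag{1}
$$

**Lemma.** *Let $g$ be small, let $L=\sup_B|\nabla g|$, and let $\theta^*$ maximize $\ell+g$. Then $\theta^*\to\theta_0$ in probability. Moreover, whp $|\theta^*-\hat\theta|\le KL/r$ and*

$$
g(\theta)-g(\hat\theta)\le D(\theta)+KL^2/r\qquad\text{for all }\theta\in\Theta.\tag{2}
$$

*Proof.* The score equation at $\theta^*$ gives

$$
|\bar u(\theta^*)|\le\sup_\Theta|\bar u-\nabla\ell/r|+\sup_\Theta|\nabla g|/r=o_p(1).
$$

By (A1), $\theta^*$ is consistent. Hence whp $\theta^*$ and $\hat\theta$ lie in $B$, and comparing $\ell+g$ at these two points gives

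$$
K^{-1}r|\theta^*-\hat\theta|^2\le D(\theta^*)\le g(\theta^*)-g(\hat\theta)\le L|\theta^*-\hat\theta|.
$$

Thus $|\theta^*-\hat\theta|\le KL/r$. The function $g-g(\hat\theta)-D$ differs from $\ell+g$ by a constant, so it is largest at $\theta^*$. Its value there is at most $L|\theta^*-\hat\theta|\le KL^2/r$. ∎

The rest of the proof consists of choices of $g$.

### Estimators

Take $g=\epsilon$. This is (a). Under (E2) it gives $\sqrt r(\tilde\theta-\hat\theta)=o_p(1)$, and (b) follows from (A2).

### Amplification

Take $g=\epsilon/\eta$ and $g=-\epsilon/\eta$. Both are small, since $\Delta/\eta\le\sqrt{r\Delta}=o_p(r)$. Both have $L=\delta/\eta\le\sqrt r$. So (2) gives, whp,

$$
|\tilde D-D|=|\epsilon-\epsilon(\hat\theta)|\le\eta(D+K)\qquad\text{on all of }\Theta.\tag{3}
$$

We may assume $\eta\le1/2$, as this holds whp.

### Tests

By (3), $\tilde D$ lies between $(1-\eta)D-\eta K$ and $(1+\eta)D+\eta K$. Hence, for every nonempty $S\subseteq\Theta$,

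$$
\Big|\inf_S\tilde D-\inf_SD\Big|\le\eta\Big(\inf_SD+K\Big).
$$

Now $\inf_\Theta D=0$, $\Lambda_R=2\inf_RD$ and $\tilde\Lambda_R=2(\inf_R\tilde D-\inf_\Theta\tilde D)$. The choices $S=R$ and $S=\Theta$ give

$$
|\tilde\Lambda_R-\Lambda_R|\le\eta(\Lambda_R+4K).
$$

If $\theta_0\in R$, then $\Lambda_R\le2D(\theta_0)=O_p(1)$ by (1) and (A2). This proves (c).

### Posteriors

Convexity gives $e^{2\eta x}-1\le2\eta(e^x-1)$. With $x=(D+K)/2$, inequality (3) therefore yields

$$
|e^{-\tilde D}-e^{-D}|\le e^{-D}\big(e^{\eta(D+K)}-1\big)\le2\eta\,e^{K/2}e^{-D/2}.\tag{4}
$$

For nonnegative $q,\tilde q$ with integrals $z,\tilde z\in(0,\infty)$, we have

$$
\int\Big|\frac{\tilde q}{\tilde z}-\frac qz\Big|\le\frac{|z-\tilde z|+\int|\tilde q-q|}{z}\le\frac2z\int|\tilde q-q|.\tag{5}
$$

Write $Z_s=\int_\Theta e^{-sD}\pi$. If $Z_{1/2}<\infty$, then (4) and (5) show that $\tilde\Pi$ is proper and

$$
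d_{TV}(\tilde\Pi,\Pi)\le2\eta\,e^{K/2}\,Z_{1/2}/Z_1 .
$$

It remains to bound this ratio, which involves only the exact likelihood.

*Denominator.* Apply (1) at a maximizer of $D$ over the ball $|\theta-\hat\theta|\le r^{-1/2}$. Whp $D\le K$ on that ball, so $Z_1\ge c\,r^{-p/2}$.

*Numerator.* Take $g(\theta)=(1+r|\theta-\hat\theta|^2)^{1/2}$, which has $|\nabla g|\le\sqrt r$. By (2), whp

$$
D(\theta)\ge\sqrt r\,|\theta-\hat\theta|-K-1\qquad\text{for all }\theta\in\Theta.
$$

Split $Z_{1/2}$ into a fixed ball about $\theta_0$ on which $\pi$ is bounded, and its complement, where whp $|\theta-\hat\theta|\ge c$. This gives

$$
Z_{1/2}\le C\,r^{-p/2}\int_{\mathbb R^p}e^{-|h|/2}\,dh+C\,e^{-c\sqrt r/4}\,Z_{1/4}.
$$

So $Z_{1/2}/Z_1\le C$ whp, provided that $Z_{1/4}\le r$ whp. For a proper prior, $Z_{1/4}\le1$, and (d) is proved.

*Improper priors.* One more choice of $g$ gives $Z_{1/4}\le r$. By (A1) and posterior propriety, for each large $m$ we can fix a realization $f_m$ of $\ell_m$ such that

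$$
\sup_\Theta|\nabla f_m/r_m-\bar u|\to0\quad(m\to\infty),\qquad
M_m:=e^{r_m-\min_Bf_m}\int_\Theta e^{f_m}\pi<\infty .
$$

Let $m=m(n)\to\infty$ so slowly that $\max(M_m,8r_m)\le r$ for large $n$. The function $g=\ell-(r/r_m)f_m$ is small, so whp $KL^2/r\le r$. Then (2) rearranges to

$$
f_m(\hat\theta)-f_m(\theta)\le(2r_m/r)D(\theta)+r_m\le D(\theta)/4+r_m.
$$

Since $\hat\theta\in B$ whp, integration gives $Z_{1/4}\le M_m\le r$. This completes the proof of the theorem. ∎

## 4. Assumption (A3) loses no generality

Suppose that Ogden's Theorem 1 is true for a model: for every small error, the approximate maximizers exist whp and are consistent. Then whp they are interior points, so they solve the score equation. Thus **(A3) is necessary for even the first of her four conclusions.** On the usual parameter spaces it need not be assumed.

**Proposition.** *Under (A1) and (A2), assumption (A3) holds in each of these cases:*

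1. *$\Theta=\mathbb R^p$.*
2. *$\Theta$ is replaced by a sufficiently small closed ball about $\theta_0$.*
3. *$p=1$ and $\Theta$ is an interval.*
4. *$\Theta$ is bounded and convex, and the exact maximum is well separated: for some $\kappa>0$, whp $D(\theta)\ge\kappa r$ for all $|\theta-\theta_0|\ge t$.*

*Proof.* Let $g$ be small.

*Case 1.* Put $3a=\inf_{\theta\notin B}|\bar u(\theta)|>0$. Whp $|\nabla\ell|>2ar$ outside $B$, and $|\nabla g|\le ar$ everywhere. Fix $\theta$. Since $\ell\le\ell(\hat\theta)$, the function $x\mapsto\ell(x)-2ar|x-\theta|$ has a maximizer $z$. For all $x$ we have $\ell(x)-\ell(z)\le2ar|x-z|$. So $|\nabla\ell(z)|\le2ar$, which forces $z\in B$. Comparing $x=\theta$ with $x=z$ gives

$$
\ell(\theta)\le\ell(\hat\theta)-2ar(|\theta-\theta_0|-t).
$$

Hence $\ell+g\to-\infty$ at infinity. Its maximum is attained, and every maximizer is stationary.

*Case 2.* Let $\lambda$ be half the least eigenvalue of $I$. There is a ball $U$ about $\theta_0$ such that, for infinitely many $n$, with probability at least $1/2$ all eigenvalues of $-\nabla^2\ell$ are at least $\lambda r$ throughout $U$. Otherwise, choosing violating points in slowly shrinking balls would contradict (A2). On this event,

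$$
\{\nabla\ell(\theta)-\nabla\ell(\theta_0)\}\cdot(\theta-\theta_0)\le-\lambda r|\theta-\theta_0|^2\qquad(\theta\in U).
$$

Dividing by $r$ and using (A1) gives the deterministic inequality $\bar u(\theta)\cdot(\theta-\theta_0)\le-\lambda|\theta-\theta_0|^2$ on $U$. Fix a closed ball in $U$ centred at $\theta_0$. By (A1), whp $\nabla(\ell+g)$ points strictly inward on its whole boundary. The maximizers over this compact ball are therefore interior.

*Case 3.* By (A1), whp $(\ell+g)'$ has no zero outside the interior of the ball in Case 2. By continuity it points towards $\theta_0$ throughout that region. So the maximizers over $\Theta$ are those over the ball.

*Case 4.* The oscillation of $g$ on $\Theta$ is $o_p(r)$. So whp $(\ell+g)(\theta)<(\ell+g)(\hat\theta)$ whenever $|\theta-\theta_0|\ge t$. The maximum is therefore attained, and only in the interior of $B$. ∎

One might instead read [8] as imposing the score equation only on the given $\tilde\ell$. Her proofs of Theorems 3 and 4 also take for granted that the restricted estimators are consistent and that both posteriors concentrate at $\theta_0$. The theorem covers this reading too, on an arbitrary $\Theta$.

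**Corollary.** *Replace (A3) by the assumption that whp $\tilde\theta$ exists and $\nabla\tilde\ell(\tilde\theta)=0$. Then (a) and (b) still hold. Under (E1) and (E2), moreover:*

- *$\tilde\Lambda_R-\Lambda_R=o_p(1)$ if $\theta_0\in R$ and the maximizers of $\ell$ and $\tilde\ell$ over $R$ are consistent.*
- *$d_{TV}(\tilde\Pi,\Pi)=o_p(1)$ if both posteriors give each neighbourhood of $\theta_0$ mass $1-o_p(1)$.*

*Proof.* The proof of (a) and (b) used (A3) only for $g=\epsilon$. For the rest, apply the theorem on the small ball of Case 2. Whp all four maximizers lie in that ball, so restricting to it changes neither statistic. Conditioning either posterior on the ball moves it by $o_p(1)$ in total variation. ∎

## 5. Two examples

**Removing (E3) is a strict improvement.** Let $Y\sim N(\theta,1/n)$ with $\Theta=\mathbb R$ and $r=n$. Put $\epsilon(\theta)=n^{-1}\cos\{n(\theta-Y)\}$. Then $\Delta\le1$, so the whole theorem applies. However, $\tilde\theta=Y$ and $\epsilon''(Y)=-n$, so (E3) fails.

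Here the approximate observed information is twice the exact one. So a Hessian condition is still needed for Wald statistics based on that information. Under (E3), part (a) and (A2) immediately give $-\nabla^2\tilde\ell(\tilde\theta)/r\to I$, as noted in [8].

**Some global assumption is unavoidable.** If both (A3) and the consistency provisos of the corollary are omitted, the conclusions for tests and posteriors can fail, even under (E1)–(E3) and for open convex $\Theta$.

Let $\theta=(a,b)\in\mathbb R\times(-1,1)$, with $\theta_0=0$, $r=n$ and $t=1/2$. Set

$$
\mu(\theta)=(\tanh a,\ b+2\tanh a),\qquad Y\sim N(\mu(\theta),\mathrm{Id}/n),\qquad \ell=-\tfrac n2|Y-\mu|^2.
$$

The Jacobian $J$ of $\mu$ is bounded and everywhere invertible, so $\bar u=-J^T\mu$ vanishes only at $0$. Its second coordinate exceeds $1/2$ in modulus when $|a|\ge1$. Together with compactness of $[-1,1]^2$, this gives (A1). Assumption (A2) follows from the smoothness of $\mu$ and the identity $\hat\theta=\mu^{-1}(Y)$, valid whp.

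Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes outside $[1,4]$ and equals $1$ on $[2,3]$. Put

$$
\epsilon(a,b)=A\chi(a/n),\qquad A=\tfrac n2|Y-(1,1)|^2-1.
$$

Then $\epsilon=0$ on $B$ and $\Delta=O_p(1)$, so (E1)–(E3) hold. Uniformly on $a\ge n$,

$$
\tilde\ell=-1-A\{1-\chi(a/n)\}-\tfrac n2(1+b)(3+b-2Y_2)+o_p(1).\tag{6}
$$

Whp this is negative, while $\tilde\ell(\hat\theta)=0$. Hence $\tilde\theta=\hat\theta$, and it solves the score equation.

For the true null $R=\{b=-\tanh a\}$, the image $\mu(R)$ is a line segment through $0$, so $\Lambda_R\to\chi_1^2$ in distribution. But evaluating (6) on $R$ at $a=2n$ gives $\tilde\Lambda_R\le2+o_p(1)$. The two statistics are not equivalent.

Now take the proper smooth prior $\pi\propto(1+a^2)^{-2/3}(1+b)^{-1/2}$. The rectangle $[2n,3n]\times(-1,-1+1/n)$ has prior mass of order $n^{-5/6}$, and by (6) whp $\tilde\ell\ge-3$ on it. In contrast, $\int_Be^{\tilde\ell}\pi=\int_Be^\ell\pi$ has order $n^{-1}$, by the change of variables $\theta\mapsto\mu(\theta)$. Thus $\tilde\Pi(B)\to0$. Since $|\mu|$ is bounded away from zero outside $B$, we have $\Pi(B)\to1$. Hence $d_{TV}(\tilde\Pi,\Pi)\to1$ in probability.

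## References

1. D. Azé and J.-N. Corvellec. Characterizations of error bounds for lower semicontinuous functions on metric spaces. *ESAIM Control Optim. Calc. Var.* 10 (2004), 409–425.
2. J. F. Bonnans and A. Shapiro. *Perturbation Analysis of Optimization Problems.* Springer, 2000.
3. R. Douc, É. Moulines and T. Rydén. Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime. *Ann. Statist.* 32 (2004), 2254–2304.
4. I. Ekeland. On the variational principle. *J. Math. Anal. Appl.* 47 (1974), 324–353.
5. G. Goga. Ume's u-distance and its relation with both (PS)-condition and coercivity. *Electron. J. Differential Equations* 2011, No. 160.
6. M. Griebel, F. Heiss, J. Oettershagen and C. Weiser. Maximum approximated likelihood estimation. arXiv:1908.04110, 2019.
7. J. W. Miller. Asymptotic normality, concentration, and coverage of generalized posteriors. *J. Mach. Learn. Res.* 22 (2021). arXiv:1907.09611.
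8. H. E. Ogden. On asymptotic validity of naive inference with an approximate likelihood. *Biometrika* 104 (2017), 153–164. Numbering and comments here refer to arXiv:1601.07911.
9. B. Sprungk. On the local Lipschitz stability of Bayesian inverse problems. *Inverse Problems* 36 (2020). arXiv:1906.07120.
10. T. Tao. Amplification, arbitrage, and the tensor power trick. *What's new* (blog), 2007.
11. A. W. van der Vaart. *Asymptotic Statistics.* Cambridge University Press, 1998.
12. T. Wakayama and S. Banerjee. Coherent amortized evidence synthesis for hierarchical Bayesian models. arXiv:2612.02128, 2026.
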